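# Phase separation on varying surfaces: the full Γ-limit, and membranes beyond the 8π threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann and Röger proved compactness and a lower bound for the Modica–Mortola energy on boundaries that converge strictly in $BV$. They left the upper bound on nonsmooth surfaces open. We determine the full Γ-limit in every dimension, with or without strict convergence, using smooth embedded recovery surfaces. We also remove the $8\pi$ smallness assumption from their lower bound for two-phase membranes. A new, explicit bending density then appears. We show that it is optimal and that the usual two-phase energy ceases to be a lower bound above their threshold.

## 1. Setting and results

Let $n\ge2$. Let $W\ge0$ be continuous with $\{W=0\}=\{0,1\}$ and $c|t|^p\le W(t)\le |t|^p/c$ for large $|t|$, where $p\ge2$. Put
$$\sigma=2\int_0^1\sqrt W .$$

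All sets $E\subset\mathbb R^n$ below have finite volume and finite perimeter $\operatorname{Per}E$. We identify $(n-1)$-currents of finite mass with $\mathbb R^n$-valued measures through the Hodge star. The boundary current of $E$ is then $S_E=D\chi_E$, with mass measure $\mu_E=|S_E|$. The components of $\partial T$ are, up to sign, $\partial_kT_l-\partial_lT_k$. We call $T$ *integral* if it is integer rectifiable and $\mathbf M(T)+\mathbf M(\partial T)<\infty$.

A *pair* $(E,u)$ consists of a set $E$ and a function $u\in H^{1,2}(S_E)$. This space is the closure of $C_c^\infty(\mathbb R^n)$ under the $L^2(\mu_E)$ norms of $u$ and its tangential gradient $\nabla_Eu$. It contains the space $H^{1,p}(S_E)$ used in [OR]. A pair is *smooth* if $E$ is bounded and open with smooth boundary and $u\in C_c^\infty(\mathbb R^n;[0,1])$. The energies are
$$I_\varepsilon(E,u)=\int\Big(\varepsilon|\nabla_Eu|^2+\frac{W(u)}\varepsilon\Big)d\mu_E,\qquad
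\mathcal E_\varepsilon(E,u)=I_\varepsilon(E,u)+\frac14\int a(u)|H_E|^2d\mu_E .$$
Here $a$ is continuous with $0<\inf a\le\sup a<\infty$, and we write $a_0=a(0)$, $a_1=a(1)$. The mean curvature is defined by $\int\operatorname{div}_EX\,d\mu_E=-\int H_E\cdot X\,d\mu_E$ for $X\in C^1_c$. We set $\mathcal E_\varepsilon=\infty$ if no such $H_E\in L^2(\mu_E)$ exists.

Throughout, $\varepsilon\to0$ along a sequence, and $S_\varepsilon,\mu_\varepsilon,H_\varepsilon$ refer to $E_\varepsilon$.

### Previous results

Olbermann and Röger [OR], building on [ADS], proved two theorems.

1. Suppose that $\chi_{E_\varepsilon}\to\chi_E$ **strictly** in $BV$ and that $I_\varepsilon(E_\varepsilon,u_\varepsilon)$ is bounded. Then a subsequence of $(\mu_\varepsilon,u_\varepsilon)$ converges as measure-function pairs in $L^q$, $q<p$, to $(\mu_E,u)$ with $u\in\{0,1\}$. Moreover $\liminf I_\varepsilon\ge\sigma\mathbf M(\partial(uS_E))$. They write this mass as the measure $\mathcal H^{n-2}(J_u)$ of a jump set, but the mass is what their argument yields (see Example 4).
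2. Suppose that $n=3$, that $a$ takes values between $a_0$ and $a_1$, and that the bending term stays **below $8\pi\min(a_0,a_1)-\delta$**. Then $\liminf\mathcal E_\varepsilon$ is at least the phase-weighted Willmore energy of the limit plus its line tension.

They note the upper bound for $I_\varepsilon$ on smooth surfaces with smooth interfaces, and leave the nonsmooth case open. Lledos, Marziani and Olbermann [LMO] transferred both results to a model in which the surface is also diffuse. They keep both hypotheses, and their upper bound is again for smooth limits only. Helmers [He] treats rotationally symmetric membranes. Brazda, Lussardi and Stefanelli [BLS] treat sharp interface energies that control the whole second fundamental form.

### New results

Without strict convergence, the two phases can cancel as currents or overlap as measures, so the limit need not be a function on $\partial^*E$.

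**Definition.** A *state* is a quadruple $(E,T,\mu^0,\mu^1)$, where $T$ is an integral $(n-1)$-current and $\mu^0\ge|S_E-T|$, $\mu^1\ge|T|$ are finite measures. We write $(E_\varepsilon,u_\varepsilon)\to(E,T,\mu^0,\mu^1)$ if $\operatorname{Per}E_\varepsilon$ is bounded, $\chi_{E_\varepsilon}\to\chi_E$ in $L^1_{\rm loc}$, and, weakly\* as measures,
$$u_\varepsilon S_\varepsilon\rightharpoonup T,\qquad(1-u_\varepsilon)\mu_\varepsilon\rightharpoonup\mu^0,\qquad u_\varepsilon\mu_\varepsilon\rightharpoonup\mu^1 .$$

**Theorem A (Γ-convergence).**

(i) If $\operatorname{Per}E_\varepsilon+I_\varepsilon(E_\varepsilon,u_\varepsilon)$ is bounded, a subsequence converges to a state. Every sequence converging to a state satisfies
$$\liminf I_\varepsilon(E_\varepsilon,u_\varepsilon)\ge\sigma\mathbf M(\partial T).$$

(ii) Every state is the limit of smooth pairs with $\chi_{E_\varepsilon}\to\chi_E$ in $L^1$, $\operatorname{Per}E_\varepsilon\to(\mu^0+\mu^1)(\mathbb R^n)$, and
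$$I_\varepsilon(E_\varepsilon,u_\varepsilon)\to\sigma\mathbf M(\partial T).$$

(iii) Suppose a sequence with bounded $I_\varepsilon$ converges to a state and $\operatorname{Per}E_\varepsilon\to\operatorname{Per}E$. Then the state is $(E,uS_E,(1-u)\mu_E,u\mu_E)$ with $u\in\{0,1\}$, and $(\mu_\varepsilon,u_\varepsilon)\to(\mu_E,u)$ strongly as measure-function pairs in $L^p$.

For states of the form in (iii), the sets in (ii) converge strictly. Hence the Γ-limit in the topology of [OR] is $\sigma\mathbf M(\partial(uS_E))$, for every set $E$ of finite perimeter and every $\{0,1\}$-valued $u$. The surface must be allowed to move: on a fixed nonsmooth surface the upper bound is false (Example 4).

For integers $\theta_0,\theta_1\ge0$, not both zero, and $h\ge0$, define
$$Q(\theta_0,\theta_1,h)=\frac{a_0\theta_0+a_1\theta_1}{4}\,h^2-\frac{\theta_0\theta_1}{4(a_0\theta_1+a_1\theta_0)}\big(|a_1-a_0|\,h-2\sigma\big)_+^2 .$$

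**Theorem B (membranes of arbitrary energy).** Let $(E_\varepsilon,u_\varepsilon)\to(E,T,\mu^0,\mu^1)$ with $\liminf\mathcal E_\varepsilon(E_\varepsilon,u_\varepsilon)<\infty$. Then:

- $\mu^i=\theta_i\mathcal H^{n-1}\llcorner M$ for a rectifiable set $M$ and integer functions $\theta_i\ge0$ with $\theta_0+\theta_1\ge1$;
- the varifold $(M,\theta_0+\theta_1)$ has mean curvature $H\in L^2(\mu^0+\mu^1)$;
- $\int(\operatorname{div}_MX+H\cdot X)\,d\mu^1=\int X\cdot d\beta$ for a finite vector measure $\beta$ singular to $\mathcal H^{n-1}\llcorner M$.

With $\vee$ denoting the least upper bound of two measures,
$$\liminf\mathcal E_\varepsilon(E_\varepsilon,u_\varepsilon)\ge\int_MQ(\theta_0,\theta_1,|H|)\,d\mathcal H^{n-1}+\sigma\big(|\beta|\vee|\partial T|\big)(\mathbb R^n).\tag{1}$$

Under the smallness assumption of [OR], the Li–Yau inequality gives $\theta_0+\theta_1=1$. The negative term in $Q$ then vanishes, and (1) contains their bound. The next theorem shows that $Q$ cannot be increased at any value of its arguments.

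**Theorem C (optimality).** Let $n=3$, and label the phases so that $a_0\le a_1$. Let $\Sigma\subset\mathbb R^3$ be a smooth closed embedded surface with a unit normal $\nu$ satisfying $(a_1-a_0)H_\Sigma\cdot\nu\ge-2\sigma$. For example, $\Sigma$ may be any mean convex surface. Let $m\ge1$, $\theta_1\in BV(\Sigma;\{0,\dots,m\})$ and $\theta_0=m-\theta_1$.

Among sequences converging to a state with $\mu^i=\theta_i\mathcal H^2\llcorner\Sigma$, the least value of $\liminf\mathcal E_\varepsilon$ is
$$\int_\Sigma Q(\theta_0,\theta_1,|H_\Sigma|)\,d\mathcal H^2+\sigma|D\theta_1|(\Sigma).\tag{2}$$
It is attained as a limit along smooth pairs.

**Corollary D (the threshold of [OR] is sharp).** Let $n=3$, $a_0<a_1$ and $\delta>0$. There are smooth pairs converging to a state, with $\mathcal E_\varepsilon\le8\pi a_0+\delta$, such that
$$\lim\mathcal E_\varepsilon<\frac14\int_M(a_0\theta_0+a_1\theta_1)|H|^2d\mathcal H^2+\sigma\mathbf M(\partial T).$$

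Theorem A identifies the Γ-limit of $I_\varepsilon$ completely. For $\mathcal E_\varepsilon$, we do not claim that (1) is attained outside the class in Theorem C.

### Tools and credit

We use the compactness theorems for integral currents and integral varifolds, and the boundary rectifiability theorem [S, 27.3, 42.7, 30.3]. We also use the following two results.

**Polyhedral approximation** [F, 4.2.20]. Let $T$ be integral with compact support, and let $\eta>0$. There are an integral polyhedral chain $P$ and a $C^1$ diffeomorphism $\Psi$ of $\mathbb R^n$ such that $\operatorname{Lip}\Psi\le1+\eta$, $|\Psi-\mathrm{id}|\le\eta$, and $\mathbf M(P-\Psi_\#T)+\mathbf M(\partial P-\Psi_\#\partial T)\le\eta$.

**Locality of mean curvature** [Me, Theorem 1]. Let $V$ be an integral varifold of locally bounded first variation. Write $-\mathbf h_V\|V\|$ for the part of $\delta V$ that is absolutely continuous with respect to $\|V\|$. Then $V$ is carried by countably many $C^2$ submanifolds whose mean curvatures equal $\mathbf h_V$ $\|V\|$-almost everywhere on them. Consequently, for two such varifolds, $\mathbf h_V=\mathbf h_{V'}$ almost everywhere on the set where both have positive density.

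Representing hypersurfaces with boundary as level sets of circle-valued maps goes back to [ABL] and [ABO]. The averaging in Step 4 of Section 3 is the projection argument of [HKL]. Smooth approximation of a single cycle is studied in [ABCD]; here two currents with a common boundary must fit together into one embedded hypersurface.

Section 5 borrows catenoidal necks and Green's functions from doubling and stacking constructions [K, Wi, KM]. A related mechanism destroys lower semicontinuity of the one-phase Helfrich energy, by the examples in [GB].

All diagonal arguments below take place in bounded sets of measures, where weak\* convergence is metrizable.

## 2. Compactness and the lower bound

We first replace the phase field by a set, before passing to the limit in the surfaces.

**Lemma 1.** Suppose $\operatorname{Per}E_\varepsilon+I_\varepsilon(E_\varepsilon,u_\varepsilon)$ is bounded. For small $\varepsilon$ there are Borel sets $A_\varepsilon$ and measures $\lambda_\varepsilon$ such that
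$$\|u_\varepsilon-\chi_{A_\varepsilon}\|_{L^p(\mu_\varepsilon)}\to0,\qquad\sigma\lambda_\varepsilon(\mathbb R^n)\le I_\varepsilon+o(1),\qquad|\partial(S_\varepsilon\llcorner A_\varepsilon)|\le\lambda_\varepsilon .$$
If $H_\varepsilon\in L^2(\mu_\varepsilon)$ exists, then also
$$\Big|\int_{A_\varepsilon}(\operatorname{div}_{E_\varepsilon}X+H_\varepsilon\cdot X)\,d\mu_\varepsilon\Big|\le\int|X|\,d\lambda_\varepsilon\qquad\text{for all }X\in C_c^1(\mathbb R^n;\mathbb R^n).\tag{3}$$

*Proof.* For each $\eta>0$ we have $\operatorname{dist}(s,\{0,1\})^p\le\eta+C_\eta W(s)$. Hence $\|u_\varepsilon-\chi_{\{u_\varepsilon>1/2\}}\|_{L^p(\mu_\varepsilon)}\to0$.

The function $\varpi=\chi_{[0,1]}\sqrt W$ is bounded and continuous, and $2\int\varpi(u_\varepsilon)|\nabla_{E_\varepsilon}u_\varepsilon|\,d\mu_\varepsilon\le I_\varepsilon$. By density, choose $w=w_\varepsilon\in C_c^\infty$ with
$$\|w-u_\varepsilon\|_{L^1(\mu_\varepsilon)}\le\varepsilon,\qquad2\int\varpi(w)|\nabla_{E_\varepsilon}w|\,d\mu_\varepsilon\le I_\varepsilon+\varepsilon .$$
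Put $\eta_\varepsilon=(\|w-\chi_{\{u_\varepsilon>1/2\}}\|_{L^1(\mu_\varepsilon)}+\varepsilon)^{1/2}$, so that $\eta_\varepsilon\to0$.

Let $\mathfrak m$ be the push-forward of $|\nabla_{E_\varepsilon}w|\mu_\varepsilon$ under $w$. The limit $\ell(t)=\lim_{s\downarrow0}\mathfrak m([t,t+s])/s$ exists for almost every $t$, and $2\int_0^1\sqrt W\,\ell\,dt\le I_\varepsilon+\varepsilon$. So some $t\in(\eta_\varepsilon,1-\eta_\varepsilon)$ satisfies $\sigma\ell(t)\le I_\varepsilon+o(1)$.

Set $A_\varepsilon=\{w>t\}$. Chebyshev's inequality gives $\mu_\varepsilon(A_\varepsilon\triangle\{u_\varepsilon>1/2\})\le\eta_\varepsilon$, which proves the first claim.

Now fix $\varepsilon$. Let $\gamma_s$ be smooth, equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+s,\infty)$, with $0\le\gamma_s'\le(1+s)/s$. Then $\zeta_s=\gamma_s(w)\to\chi_{A_\varepsilon}$ pointwise as $s\downarrow0$. A subsequence of $|\nabla_{E_\varepsilon}\zeta_s|\mu_\varepsilon$ converges to a measure $\lambda_\varepsilon$ of mass at most $\ell(t)$. The remaining claims follow by letting $s\downarrow0$ in
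$$\partial(\zeta_sS_\varepsilon)(\phi)=-S_\varepsilon(d\zeta_s\wedge\phi),\qquad
\int\zeta_s(\operatorname{div}_{E_\varepsilon}X+H_\varepsilon\cdot X)\,d\mu_\varepsilon=-\int X\cdot\nabla_{E_\varepsilon}\zeta_s\,d\mu_\varepsilon .\qquad∎$$

*Proof of Theorem A(i).* The currents $T_\varepsilon=S_\varepsilon\llcorner A_\varepsilon$ are integer rectifiable, with bounded mass and boundary mass. The volumes $|E_\varepsilon|$ are bounded by the isoperimetric inequality. Along a subsequence, therefore, $\chi_{E_\varepsilon}\to\chi_E$ in $L^1_{\rm loc}$, $T_\varepsilon$ converges to an integral current $T$, and
$$\mu_\varepsilon^1:=|T_\varepsilon|\rightharpoonup\mu^1,\qquad\mu^0_\varepsilon:=|S_\varepsilon-T_\varepsilon|\rightharpoonup\mu^0 .$$
Lower semicontinuity gives $\mu^1\ge|T|$ and $\mu^0\ge|S_E-T|$. By Lemma 1 the pairs converge to this state, and
$$\sigma\mathbf M(\partial T)\le\liminf\sigma\lambda_\varepsilon(\mathbb R^n)\le\liminf I_\varepsilon .$$
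For an arbitrary convergent sequence with finite $\liminf I_\varepsilon$, apply this to a subsequence realizing the lower limit. ∎

*Proof of Theorem A(iii).* Convergence of the perimeters implies that the measures $\mu_\varepsilon$ are tight and converge to $\mu_E$. Thus
$$|T|+|S_E-T|\le\mu^1+\mu^0=\mu_E .$$
It follows that $T=uS_E$ with $u$ integer-valued and $|u|+|1-u|\le1$. So $u\in\{0,1\}$, $\mu^1=u\mu_E$ and $\mu^0=(1-u)\mu_E$.

For $\phi\in C_c(\mathbb R^n\times\mathbb R)$, Lemma 1 gives
$$\int\phi(x,u_\varepsilon)\,d\mu_\varepsilon\to\int\phi(x,0)\,d\mu^0+\int\phi(x,1)\,d\mu^1=\int\phi(x,u)\,d\mu_E .$$
Tightness and $\|u_\varepsilon-\chi_{A_\varepsilon}\|_{L^p(\mu_\varepsilon)}\to0$ show that the integral of $|u_\varepsilon|^p$ over $\{|x|\ge R\}\cup\{|u_\varepsilon|\ge R\}$ tends to $0$ as $R\to\infty$, uniformly in $\varepsilon$. These two properties are the definition of strong convergence of measure-function pairs in $L^p$. ∎

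## 3. The upper bound

**Proposition 2.** Let $E$ have finite volume and perimeter, and let $T$ be any integral $(n-1)$-current. There are bounded open sets $E_j$ with smooth boundary, and relatively open sets $A_j\subset\partial E_j$ with smooth relative boundary $\partial A_j$, such that
$$\chi_{E_j}\to\chi_E\ \text{in }L^1,\qquad T_j:=S_{E_j}\llcorner A_j\rightharpoonup T,$$
$$\operatorname{Per}E_j\to\mathbf M(T)+\mathbf M(S_E-T),\qquad\mathcal H^{n-2}(\partial A_j)\to\mathbf M(\partial T).$$

Approximating $T$ and $S_E-T$ separately would produce crossings, and resolving those would create new interface. Instead we obtain the two phases as preimages of two opposite rays under one complex-valued function.

*Proof.* By lower semicontinuity, it suffices to prove the last two assertions as upper bounds for the $\limsup$.

**Step 1: reduction to a polyhedral boundary.** By a diagonal argument, we may replace $(E,T)$ by $(E',T')$ whenever
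$$|E\triangle E'|+\mathbf M(S_E-S_{E'})+\mathbf M(T-T')+\big(\mathbf M(\partial T')-\mathbf M(\partial T)\big)_+$$
can be made arbitrarily small. Restricting to large balls, with radii chosen by slicing, we may thus assume that $E$ is bounded and $T$ has compact support.

Take $P,\Psi$ from the polyhedral approximation theorem. The affine homotopy from $\mathrm{id}$ to $\Psi$ gives an integral current $Y$ with $\partial Y=\Psi_\#\partial T-\partial T$ and $\mathbf M(Y)\le C\eta\,\mathbf M(\partial T)$. Then $T'=T+Y+P-\Psi_\#T$ satisfies
$$\partial T'=\partial P,\qquad\mathbf M(T'-T)=O(\eta),\qquad\mathbf M(\partial T')\le\mathbf M(\partial T)+O(\eta).$$
So we may assume that $\partial T=\partial P$ with $P$ polyhedral. Put $K=\operatorname{spt}\partial P$, $d_K=\operatorname{dist}(\cdot,K)$ and $U_r=\{d_K<r\}$. Then $|U_r|\le Cr^2$ for $r\le1$.

**Step 2: the field generated by $\partial P$.** Let $N$ be the fundamental solution of the Laplacian, $\Delta N=\delta_0$. Set
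$$\psi=\sum_l\partial_lN*P_l\in L^1_{\rm loc},\qquad B=P-D\psi .$$
Then
$$B_k=\sum_l\partial_lN*(\partial_lP_k-\partial_kP_l).\tag{4}$$
So $B\in L^1_{\rm loc}$, $B$ is harmonic off $K$, and $B=0$ if $K=\emptyset$. For $K\ne\emptyset$ we claim that
$$d_K|B|\le C,\qquad\limsup_{r\to0}\frac1{\pi r^2}\int_{U_r}2\pi d_K|B|\,dx\le\mathbf M(\partial P).\tag{5}$$

The measure $|\partial P|$ gives mass at most $Cs^{n-2}$ to each ball of radius $s$, and $|\nabla N(x)|\le C|x|^{1-n}$. Summing over dyadic annuli gives the first bound.

For the second, write $\partial P=\sum m_l[\![F_l]\!]$, where the $F_l$ are the $(n-2)$-simplices of a simplicial complex. Fix $s>0$ and let $r\ll s$. The points of $U_r$ within distance $s$ of the $(n-3)$-skeleton have volume at most $Csr^2$. They contribute at most $Cs$ to (5), and there are none if $n=2$.

Every other point of $U_r$ lies in the normal tube of radius $r$ over one simplex $F_l$, at distance at least $c(s)>0$ from the other simplices. At such a point, replacing $\partial P$ in (4) by $m_l$ times the whole plane of $F_l$ changes $B$ by at most $C(s)$. The field of that plane has length $|m_l|/(2\pi d_K)$, because integrating $\nabla N$ over $n-2$ variables gives the planar kernel $x'/(2\pi|x'|^2)$. Hence $2\pi d_K|B|\le|m_l|+C(s)r$ at these points. The tube has volume $\pi r^2\mathcal H^{n-2}(F_l)$. Letting $r\to0$ and then $s\to0$ proves (5).

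**Step 3: a circle-valued map.** Suppose an integer rectifiable $(n-1)$-current has no boundary in a ball, or in $\mathbb R^n$. Then it equals $Df$ there for an integer-valued $f\in BV_{\rm loc}$. Indeed, a primitive $f$ exists because the curl vanishes, and $e^{2\pi if}$ is constant by the $BV$ chain rule.

In particular $T-P=Df$, with $f$ integer-valued and compactly supported. Likewise, on each ball disjoint from $K$ we have $P=Df_0$ with $f_0$ integer-valued, and $D(f_0-\psi)=B$. Hence
$$v:=e^{-2\pi i\psi}=e^{2\pi i(f_0-\psi)}$$
has a representative that is smooth off $K$, with $\nabla v=2\pi i\,vB$. Set
$$\omega=2T-S_E,\qquad h=2\psi+2f-\chi_E .$$
Then
$$Dh=\omega-2B,\qquad v\,e^{i\pi h}=1-2\chi_E,\qquad\mathbf M(\omega)\le\mathbf M(T)+\mathbf M(S_E-T).$$

For a complex function $G$, write $\alpha(G)=\pi^{-1}\operatorname{Im}(\nabla G/G)$ wherever $G$ is smooth and nonzero. With radial mollifiers $\rho_\delta$, $\delta<1$, define
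$$v_\delta=v\,e^{i\pi h*\rho_\delta}.$$
This map is smooth off $K$, and
$$\alpha(v_\delta)=\omega*\rho_\delta+2(B-B*\rho_\delta).$$
Outside a compact set, $h=2\psi$ is harmonic. By the mean value property, $v_\delta=1$ outside a fixed ball $\mathcal B$, which we take to contain $E$ and $U_1$. As $\delta\to0$,
$$\|v_\delta-(1-2\chi_E)\|_{L^1}\to0,\qquad\alpha(v_\delta)\rightharpoonup\omega,\qquad\limsup\int|\alpha(v_\delta)|\le\mathbf M(\omega).\tag{6}$$

**Step 4: replacing $K$ by a regular zero set.** If $K=\emptyset$, the maps $v_\delta$ already satisfy the conclusion of this step. Otherwise fix $\delta$, and allow constants to depend on it. For small $r$ let
$$\zeta=(d_K-2r^2)_+*\rho_{r^2},\qquad F=\zeta v_\delta .$$
The function $\zeta\ge0$ is smooth and vanishes near $K$. It satisfies $|\nabla\zeta|\le1$ and $d_K-3r^2\le\zeta\le d_K$. So $F:\mathbb R^n\to\mathbb C$ is smooth, and $\{|F|<r\}\subset U_{r+3r^2}$.

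We have $\nabla F=v_\delta(\nabla\zeta+i\pi\zeta\alpha(v_\delta))$ and $|\alpha(v_\delta)|\le2|B|+C$. Thus $|\nabla F|\le C$ on $U_{3r}$, and the coarea Jacobian satisfies $J_2F\le2\pi d_K|B|+Cd_K$. By the coarea formula and (5), as $r\to0$,
$$\frac1{\pi r^2}\int_{|z|<r}\mathcal H^{n-2}(F^{-1}(z))\,dz\le\mathbf M(\partial T)+o(1).\tag{7}$$

Choose $\kappa\in C_c^\infty(U_{3r};[0,1])$ with $\kappa=1$ on $U_{2r}$ and $|\nabla\kappa|\le C/r$. For $|z|<r$ put $G_z=F-z\kappa$. Outside $U_{2r}$ we have $|F|\ge3r/2$ and $|G_z|\ge r/2$. Hence $G_z^{-1}(0)=F^{-1}(z)\subset U_{2r}$.

At every point $x$, the average of $1/|G_z(x)|$ over $|z|<r$ is at most $2/r$. Since $|\nabla G_z|\le C$ on $U_{3r}$,
$$\frac1{\pi r^2}\int_{|z|<r}\int_{U_{3r}}|\alpha(G_z)|\,dx\,dz\le Cr .\tag{8}$$
By (7), (8) and Sard's theorem, there is a regular value $z$ of $F$ with $|z|<r$ and
$$\mathcal H^{n-2}(G_z^{-1}(0))+r^{-1/2}\int_{U_{3r}}|\alpha(G_z)|\le\mathbf M(\partial T)+o(1).$$
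Outside $U_{3r}$ we have $G_z/|G_z|=v_\delta$. Therefore $G_z/|G_z|-v_\delta$ and $\alpha(G_z)-\alpha(v_\delta)$ tend to zero in $L^1$ as $r\to0$.

Combining this with (6), we obtain smooth maps $G_j:\mathbb R^n\to\mathbb C$ that are real and positive outside $\mathcal B$ and have $0$ as a regular value. With $w_j=G_j/|G_j|$ and $Z_j=G_j^{-1}(0)$, they satisfy
$$\begin{gathered}\|w_j-(1-2\chi_E)\|_{L^1}\to0,\qquad\alpha(G_j)\rightharpoonup\omega,\\
\limsup\int|\alpha(G_j)|\le\mathbf M(\omega),\qquad\limsup\mathcal H^{n-2}(Z_j)\le\mathbf M(\partial T).\end{gathered}\tag{9}$$

**Step 5: the surfaces and their phases.** For $0<t<1$ put
$$E_j^t=\{\operatorname{Im}(e^{-i\pi t}G_j)>0\}\subset\mathcal B,\qquad A_j^t=\{w_j=e^{i\pi t}\}.$$
For almost every $t$, both points $\pm e^{i\pi t}$ are regular values of $w_j$. Since $G_j$ is a submersion along $Z_j$, zero is then a regular value of $\operatorname{Im}(e^{-i\pi t}G_j)$. So $\partial E_j^t$ is smooth, and $A_j^t$ is relatively open in it with smooth boundary $Z_j$.

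As $|\nabla w_j|=\pi|\alpha(G_j)|$, the coarea formula gives
$$\int_0^1\operatorname{Per}E_j^t\,dt=\int|\alpha(G_j)|\,dx .$$
Let $\eta_j=(\|w_j-(1-2\chi_E)\|_{L^1}+1/j)^{1/2}$. For large $j$, choose $t=t_j\in(\eta_j,1-\eta_j)$ as above with
$$\operatorname{Per}E_j^t\le(1-2\eta_j)^{-1}\int|\alpha(G_j)|,$$
and set $E_j=E_j^t$, $A_j=A_j^t$. Both required upper bounds follow from (9).

It remains to identify the limits. Write $w_j=e^{i\pi g_j}$ with $g_j\in(t_j-2,t_j]$, so that $E_j=\{g_j<t_j-1\}$. Off $A_j\cup Z_j$, the function $g_j$ is smooth with gradient $\alpha(G_j)$. Its trace on $A_j$ is $t_j-2$ from inside $E_j$ and $t_j$ from outside. Hence
$$Dg_j=\alpha(G_j)\,\mathcal L^n-2T_j .\tag{10}$$
This identity holds across $Z_j$ as well, because $g_j$ is bounded and $Z_j$ is a compact submanifold of codimension two.

Outside a set of measure at most $\eta_j$ we have $|w_j-(1-2\chi_E)|<\eta_j$. There $|g_j+\chi_E|<\eta_j/2$ and $\chi_{E_j}=\chi_E$. Also $g_j=0$ outside $\mathcal B$. Thus $\chi_{E_j}\to\chi_E$ and $g_j\to-\chi_E$ in $L^1$. Now (9) and (10) give $2T_j\rightharpoonup\omega+S_E=2T$. ∎

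The next lemma is the classical profile construction [Mo].

**Lemma 3.** Let $E$ be bounded with smooth boundary, and let $A\subset\partial E$ be relatively open with smooth boundary. There are $u_\varepsilon\in C_c^\infty(\mathbb R^n;[0,1])$ with $u_\varepsilon\to\chi_A$ in $L^1(\mu_E)$ and $\limsup I_\varepsilon(E,u_\varepsilon)\le\sigma\mathcal H^{n-2}(\partial A)$.

*Proof.* Given $\eta>0$, take a smooth $q:\mathbb R\to[0,1]$ that equals $0$ near $-\infty$ and $1$ near $+\infty$, with $\int(q'^2+W(q))\le\sigma+\eta$. Let $s$ be the signed geodesic distance to $\partial A$ in $\partial E$, positive in $A$. Put $u_\varepsilon=q(s/\varepsilon)$ near $\partial A$ and $u_\varepsilon=\chi_A$ elsewhere on $\partial E$, and extend smoothly to $\mathbb R^n$. The coarea formula gives $\limsup I_\varepsilon\le(\sigma+\eta)\mathcal H^{n-2}(\partial A)$. Let $\eta\to0$ diagonally. ∎

*Proof of Theorem A(ii).* Take $E_j,A_j$ from Proposition 2. We have $\operatorname{Per}E_j=\mathbf M(T_j)+\mathbf M(S_{E_j}-T_j)$, and both masses are lower semicontinuous. So both converge to the masses of the limits, and
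$$|T_j|\rightharpoonup|T|,\qquad|S_{E_j}-T_j|\rightharpoonup|S_E-T| .$$

It remains to produce the excess measures $\mu^1-|T|$ and $\mu^0-|S_E-T|$. Approximate each by a finite sum of point masses with the same total mass, at distinct points off $\partial E_j$. Replace a mass $c\delta_x$ by $k$ disjoint equal closed balls whose boundaries have total area $c$. Their radius is of order $k^{-1/(n-1)}$, so they fit within distance $Ck^{1/n-1/(n-1)}\to0$ of $x$.

Add these balls to $E_j$ if $x\notin E_j$, and remove them otherwise. Give their boundaries the corresponding phase. This creates no interface. As $k\to\infty$, their volume tends to zero, hence so do their boundary currents weakly, while their area measure tends to $c\delta_x$. Lemma 3, a diagonal argument and part (i) finish the proof. ∎

**Example 4.** Let $E=\big((0,1)^2\cup(-1,0)^2\big)\times(0,1)^{n-2}$, the union of two cubes that meet in codimension two. Its boundary contains the rectangle $\Pi=(-1,1)\times\{0\}\times(0,1)^{n-2}$.

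*The upper bound fails on a fixed surface.* Let $u$ be $1$ on the boundary of the first cube and $0$ on that of the second. Then $\partial(uS_E)=0$, so the Γ-limit is $0$. If $E_\varepsilon=E$ and $u_\varepsilon\to u$, however, the classical Modica–Mortola bound on $\Pi$ gives $\liminf I_\varepsilon\ge\sigma$.

*Multiplicity matters.* Let $u=\chi_\Pi$. The two halves of $\Pi$ have opposite orientations, so $\partial(uS_E)$ has multiplicity two where they meet. With $J_u=\operatorname{spt}\partial(uS_E)$, the Γ-limit is $\sigma\mathcal H^{n-2}(J_u)+\sigma$.

## 4. Proof of Theorem B

Pass to a subsequence along which $\mathcal E_\varepsilon$ tends to its lower limit, and apply Lemma 1. Let $V^1_\varepsilon$ and $V_\varepsilon^0$ be the unit density varifolds of $\partial^*E_\varepsilon\cap A_\varepsilon$ and $\partial^*E_\varepsilon\setminus A_\varepsilon$. Their weights are $\mu^1_\varepsilon$ and $\mu^0_\varepsilon$. By (3),
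$$\delta V^1_\varepsilon=-H_\varepsilon\mu^1_\varepsilon+b_\varepsilon,\qquad\delta V^0_\varepsilon=-H_\varepsilon\mu^0_\varepsilon-b_\varepsilon,\qquad|b_\varepsilon|\le\lambda_\varepsilon .$$
The norms $\|H_\varepsilon\|_{L^2(\mu_\varepsilon)}$ are bounded, so these first variations have bounded mass. By Allard's compactness theorem, a subsequence of $V_\varepsilon^i$ converges to an integral varifold $V^i$. Its weight is $\mu^i=\theta_i\mathcal H^{n-1}\llcorner M$, where we choose $M$ so that $\theta_0+\theta_1\ge1$.

We may also assume that $\lambda_\varepsilon\rightharpoonup\lambda$, $b_\varepsilon\rightharpoonup b$ and $H_\varepsilon\mu^i_\varepsilon\rightharpoonup H^i\mu^i$ with $H^i\in L^2(\mu^i)$. Then
$$\delta V^1=-H^1\mu^1+b,\qquad\delta V^0=-H^0\mu^0-b,\qquad|b|\le\lambda,\qquad|\partial T|\le\lambda .$$
In particular $V=V^0+V^1$ has mean curvature $H\in L^2$, given by $(\theta_0+\theta_1)H=\theta_0H^0+\theta_1H^1$.

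**The force between the phases.** Decompose $b=f\,\mathcal H^{n-1}\llcorner M+\beta$ with $\beta$ singular. Both $V$ and $V+V^1$ have positive density almost everywhere on $M$. By locality, $\mathbf h_{V+V^1}=H$ almost everywhere on $M$. Comparing absolutely continuous parts of the first variations gives
$$f=\theta_1(H^1-H)=-\theta_0(H^0-H).\tag{11}$$
Hence $\delta V^1=-H\mu^1+\beta$, as asserted, and $f=0$ wherever $\theta_0\theta_1=0$.

The current $\partial T$ is $(n-2)$-rectifiable, so $|\partial T|$ is also singular to $\mathcal H^{n-1}\llcorner M$. Therefore
$$\liminf I_\varepsilon\ge\sigma\lambda(\mathbb R^n)\ge\sigma\int_M|f|\,d\mathcal H^{n-1}+\sigma(|\beta|\vee|\partial T|)(\mathbb R^n).\tag{12}$$

**The bending term.** Since $a$ is bounded and continuous, Lemma 1 gives $\|a(u_\varepsilon)-a_i\|_{L^2(\mu^i_\varepsilon)}\to0$. For $X\in C_c(\mathbb R^n;\mathbb R^n)$, the inequality $|H_\varepsilon|^2\ge2H_\varepsilon\cdot X-|X|^2$ then yields
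$$\liminf\int a(u_\varepsilon)|H_\varepsilon|^2d\mu_\varepsilon^i\ge a_i\int(2H^i\cdot X-|X|^2)\,d\mu^i .$$
Let $X\to H^i$ in $L^2(\mu^i)$ and combine with (12). To prove (1), it remains to show that
$$\tfrac14a_0\theta_0|H^0|^2+\tfrac14a_1\theta_1|H^1|^2+\sigma|f|\ge Q(\theta_0,\theta_1,|H|)\quad\text{a.e. on }M .$$

Where $\theta_0\theta_1=0$, this is an equality by (11). Elsewhere put $\kappa=\theta_0\theta_1/(a_0\theta_1+a_1\theta_0)$. By (11), the left side equals
$$\frac{a_0\theta_0+a_1\theta_1}4|H|^2+\frac{a_1-a_0}2H\cdot f+\frac{|f|^2}{4\kappa}+\sigma|f| .\tag{13}$$
As a function of $f$, this is smallest when $f$ points opposite to $(a_1-a_0)H$ and $|f|=\kappa(|a_1-a_0||H|-2\sigma)_+$. The minimum is $Q(\theta_0,\theta_1,|H|)$. ∎

## 5. Proof of Theorem C and Corollary D

We realize the force $f$ in (11) by many small catenoidal necks. A neck has zero mean curvature, and the force it transmits equals the length of its waist. Placing the interface on the waists therefore costs exactly the term $\sigma|f|$ in (13).

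### A flat stack of sheets

**Lemma 5.** Let $\Omega'\Subset\Omega\subset\mathbb R^2$ be open squares with sides parallel to the axes, and let $\varrho>0$ be smooth on $\overline\Omega$. Let $m\ge2$, $g_1,\dots,g_{m-1}>0$ and $g_0=g_m=0$. Put $s_d=d^2\log(1/d)$. For small $d>0$ there are smooth properly embedded surfaces $M_d\subset\Omega\times\mathbb R$ with the following properties as $d\to0$.

(a) $M_d\subset\{|z|\le Cs_d\}$. Near $\partial\Omega\times\mathbb R$, it consists of the graphs $z=i\,s_d/\varrho(x)$, $1\le i\le m$.

(b) $M_d$ consists of $m$ ordered graphs and of catenoidal pieces joining consecutive graphs. Each graph is defined on $\Omega$ minus discs of total area $o(1)$, and its gradient tends to zero uniformly. The catenoidal pieces have total area $o(1)$.

(c) The mean curvature of $M_d$ is uniformly bounded. On the $i$-th graph it converges in measure to $(g_i-g_{i-1})\chi_{\Omega'}e_3$. The second fundamental form satisfies $\int_{M_d}|\mathrm{II}|^2\le Cd^{-2}$.

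(d) The length measure of the waist circles between graphs $i$ and $i+1$ converges weakly to $g_i\mathcal H^2\llcorner(\Omega'\times\{0\})$.

*Proof.* **The graphs.** Let $G$ be the $\mathbb Z^2$-periodic solution of
$$\Delta G=2\pi\Big(\sum_{k\in\mathbb Z^2}\delta_k-1\Big),\qquad G(y)-\log|y|\to0\quad(y\to0).$$
Put $e=(\frac12,\frac12)$ and $\gamma=G(e)$. The function $G$ is even and periodic. Hence $G(y)-\log|y|$ and $G(e+y)-\gamma$ are smooth near $0$ and vanish there together with their gradients. Define
$$L_i=d(\mathbb Z^2+ie),\qquad G_i(x)=G(x/d-ie),\qquad\tau_i=\frac{g_id^2}{2\pi},\qquad R=d^{3/2}.$$
The lattice $L_i$ depends only on the parity of $i$.

Let $\Omega'_d$ be a rectangle whose sides lie on lines $x_l\in d(\mathbb Z+\frac14)$, within distance $d$ of the corresponding sides of $\Omega'$. Its boundary has distance at least $d/4$ from $L_0\cup L_1$. Choose a cutoff $0\le\xi\le1$ that equals $1$ on $\Omega_d'$, is supported in its $d/8$-neighbourhood, and satisfies $|\nabla^k\xi|\le Cd^{-k}$ for $k=1,2$. Put $\Lambda=(L_0\cup L_1)\cap\Omega_d'$ and $r=\operatorname{dist}(x,\Lambda)$.

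Define heights by $c_1=0$ and
$$c_{i+1}-c_i=2\tau_i\log\frac{2d}{\tau_i}+\gamma(\tau_{i-1}+\tau_{i+1})=2\tau_i\log\frac1d+O(d^2),\qquad1\le i<m.\tag{14}$$
Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline{\Omega'}$, and put $\tilde c_i=\zeta c_i+(1-\zeta)\,i\,s_d/\varrho$. Then $\tilde c_i<\tilde c_{i+1}$, $\|\tilde c_i\|_{C^2}=O(s_d)$, and $\tilde c_i=c_i$ on $\operatorname{spt}\xi$. Set
$$\varphi_i=\tilde c_i+\xi\,(\tau_{i-1}G_{i-1}-\tau_iG_i),\qquad1\le i\le m.$$
On $\operatorname{spt}\xi$,
$$|\nabla\varphi_i|\le Cd^2/r,\qquad|\nabla^2\varphi_i|\le Cd^2/r^2 .\tag{15}$$
On $\Omega'_d\setminus\Lambda$ we have $\Delta\varphi_i=g_i-g_{i-1}$.

**The necks.** Let $1\le i<m$ and $q\in\Lambda\cap L_i$. Put $z_i=c_i+\gamma\tau_{i-1}+\tau_i\log(2d/\tau_i)$. Write $O_2(R^2)$ for a function whose derivatives of order $k=0,1,2$ are $O(R^{2-k})$. By (14), on the annulus $R\le|x-q|\le2R$,
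$$\varphi_i=z_i-\tau_i\log\frac{2r}{\tau_i}+O_2(R^2),\qquad\varphi_{i+1}=z_i+\tau_i\log\frac{2r}{\tau_i}+O_2(R^2).$$
The $k$-th derivatives of $\tau_i\operatorname{arccosh}(r/\tau_i)-\tau_i\log(2r/\tau_i)$ are $O(\tau_i^3R^{-2-k})$ there. Since $R^4=d^6$, this difference is also $O_2(R^2)$.

Using a radial cutoff, change $\varphi_i$ and $\varphi_{i+1}$ by $O_2(R^2)$ on the annulus, so that they equal $z_i\mp\tau_i\operatorname{arccosh}(r/\tau_i)$ near $r=R$ and are unchanged near $r=2R$. We keep the same names for the modified functions. They still satisfy (15), and their Laplacians are bounded on the annulus. Over the disc $|x-q|\le R$, replace the two graphs by the catenoid
$$\{r=\tau_i\cosh((z-z_i)/\tau_i),\ r\le R\}.$$

At a given $q$, the indices $i$ involved have the same parity, so the pairs $(i,i+1)$ are disjoint. Graph $1$ or graph $m$ may be unpaired at $q$. Since $\tau_0=\tau_m=0$, such a graph is smooth there and equals a constant plus $O_2(R^2)$ over the disc. We leave it unchanged. This defines $M_d$.

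**Embeddedness.** Off $\operatorname{spt}\xi$, the graphs are the ordered functions $\tilde c_i$. On $\operatorname{spt}\xi\cap\{r\ge R\}$ we have $\log(R/d)-C\le G_l\le C$ for every $l$. So there
$$\varphi_{i+1}-\varphi_i\ge2\tau_i\log\frac1d+2\tau_i\log\frac Rd-Cd^2=\tau_i\log\frac1d-Cd^2\ge c\,s_d .$$
Over a disc $|x-q|\le R$, each catenoid lies between the heights of its two boundary circles. An unpaired graph oscillates there by $O(R^2)=o(s_d)$. Hence the pieces over the disc are disjoint, and $M_d$ is embedded.

**Verification of (a)–(d).** Property (a) follows from the construction and the bounds on $G_l$. There are $O(d^{-2})$ necks, each of area $O(R^2)$, and the gradients of the graphs are $O(d^{1/2})$ by (15). This gives (b).

The catenoids are minimal. The scalar mean curvature of a graph is $\Delta\varphi_i+O(|\nabla\varphi_i|^2|\nabla^2\varphi_i|)$. On $\{r\ge R\}$, the error is at most $C(R/r)^4+o(1)$ by (15), and on the unpaired discs it is $o(1)$. So the error is bounded. It tends to zero in measure, because $|\{r<d^{5/4}\}|=O(d^{1/2})$.

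The Laplacian equals $g_i-g_{i-1}$ on $\Omega_d'\cap\{r>2R\}$ and is $O(s_d)$ off $\operatorname{spt}\xi$. It is bounded on the remaining set, whose area is $O(d)$. Finally, $|\mathrm{II}|\le C/d$ on the graphs, and $\int|\mathrm{II}|^2\le8\pi$ on each catenoid. This proves (c).

Between graphs $i$ and $i+1$ there is one waist for each lattice cell of area $d^2$, and its length is $2\pi\tau_i=g_id^2$. This proves (d). ∎

### Proof of Theorem C

The divergence theorem on $\Sigma$ gives $H=H_\Sigma$ and $\beta=-D\theta_1$. So (2) is a lower bound by Theorem B. We construct a sequence attaining it.

**Step 1: reductions.** Approximate $\theta_1$ strictly in $BV(\Sigma)$ by smooth functions $\vartheta_j$. Let $\eta_j\to0$ slowly. By Sard's theorem and the coarea formula, there are regular values $t_{j,l}\in(l-1+\eta_j,l-\eta_j)$ such that $\sum_{l=1}^m\chi_{\{\vartheta_j>t_{j,l}\}}\to\theta_1$ strictly. The value (2) is continuous under this approximation. We may therefore assume that $\theta_1$ is locally constant off finitely many disjoint smooth closed curves, across which it jumps by one.

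Put $h=H_\Sigma\cdot\nu$ and
$$f_*=\frac{\theta_0\theta_1}{a_0\theta_1+a_1\theta_0}\big((a_1-a_0)h-2\sigma\big)_+ .$$
For $f\ge0$ in $L^2(\Sigma)$ vanishing where $\theta_0\theta_1=0$, define
$$\mathcal J(f)=\int_\Sigma\Big[\frac{a_0\theta_0}4\Big(h+\frac f{\theta_0}\Big)^2+\frac{a_1\theta_1}4\Big(h-\frac f{\theta_1}\Big)^2+\sigma f\Big]d\mathcal H^2,$$
with $0/0=0$. The hypothesis on $\Sigma$ gives $((a_1-a_0)h-2\sigma)_+=((a_1-a_0)|h|-2\sigma)_+$. The minimization of (13) therefore shows that
$$\mathcal J(f_*)=\int_\Sigma Q(\theta_0,\theta_1,|h|)\,d\mathcal H^2 .$$

Up to a null set, $\{\theta_0\theta_1>0\}$ is a finite disjoint union of open sets that avoid the jump curves and are relatively compact in isothermal charts. Let $X$ be such a chart, with conformal factor $\varrho=|\partial_1X|=|\partial_2X|$. Approximate $\varrho\,(f_*\circ X)$ in $L^2$ by nonnegative step functions on squares with disjoint closures. This approximates $f_*$ in $L^2$ by functions $f$ of the following form:

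- there are finitely many patches $X(\Omega)$, with $\Omega$ a square, whose closures are disjoint and avoid the jump curves;
- on each patch, $\theta_0$ and $\theta_1$ are positive constants, and $f\circ X=c\,\chi_{\Omega'}/\varrho$ for a constant $c>0$ and a square $\Omega'\Subset\Omega$;
- $f=0$ outside the patches.

Since $\mathcal J$ is continuous in $L^2$, it suffices to achieve the upper bound $\mathcal J(f)+\sigma|D\theta_1|(\Sigma)$ for each such $f$.

**Step 2: the surface.** Off the patches, take the $m$ parallel sheets $y\mapsto y+i\,s_d\,\nu(y)$, $1\le i\le m$. On a patch, apply Lemma 5 with
$$g_i=\frac{c\,i}{\theta_0}\quad(i\le\theta_0),\qquad g_i=\frac{c\,(m-i)}{\theta_1}\quad(i\ge\theta_0),$$
and take $\Phi(M_d)$, where
$$\Phi(x,z)=X(x)+z\,\varrho(x)\,\nu(X(x)).$$
By (a), for small $d$ these pieces form a smooth closed embedded surface $\Sigma_d$. It bounds the bounded open set $E_d$ of points enclosed by an odd number of its components.

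Let $t_1,t_2$ be an orthonormal tangent frame of $M_d$, and put $\mathfrak g_{kl}=D\Phi\,t_k\cdot D\Phi\,t_l$. The mean curvature vector of $\Phi(M_d)$ is the normal component of
$$\sum_{k,l}\mathfrak g^{kl}\big(D\Phi\,\mathrm{II}(t_k,t_l)+D^2\Phi(t_k,t_l)\big).$$
At $z=0$, the matrix $D\Phi$ is $\varrho$ times an orthogonal matrix. So $\mathfrak g^{kl}=\varrho^{-2}\delta_{kl}+O(|z|)$, whatever the tangent plane, and the mean curvature equals
$$\varrho^{-2}\Big(D\Phi\,H_{M_d}+\sum_kD^2\Phi(t_k,t_k)\Big)^{\perp}+O\big(|z|(1+|\mathrm{II}|)\big).$$

By (a) and (c), the squared $L^2$ norm of the error is $O(s_d^2d^{-2})\to0$. The main term is bounded, so by (b) the necks carry no bending energy in the limit. On the graphs, the tangent planes become horizontal uniformly, and $\varrho^{-2}\Delta X=h\nu$. By (c), the mean curvature of the $i$-th sheet therefore converges in $L^2$ to
$$(h+f/\theta_0)\,\nu\quad\text{if }i\le\theta_0,\qquad(h-f/\theta_1)\,\nu\quad\text{if }i>\theta_0 .\tag{16}$$
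This also holds off the patches, where $f=0$.

**Step 3: the phases.** Let $A_d\subset\Sigma_d$ contain the part of sheet $i$ that lies over $\{\theta_0<i\}$. In each patch, include also the necks joining two such sheets, and the upper halves of the necks between sheets $\theta_0$ and $\theta_0+1$.

The area measures of $A_d$ and of its complement converge to $\theta_1\mathcal H^2\llcorner\Sigma$ and $\theta_0\mathcal H^2\llcorner\Sigma$. The boundary $\partial A_d$ is smooth. It consists of one copy of each jump curve and, in each patch, of the waists between sheets $\theta_0$ and $\theta_0+1$. Since $g_{\theta_0}=c$, property (d) shows that the total length of these waists tends to
$$c\int_{\Omega'}\varrho\,dx=\int_{X(\Omega)}f\,d\mathcal H^2 .$$
Together with (16), this gives
$$\frac14\int_{\Sigma_d}a(\chi_{A_d})|H_{\Sigma_d}|^2d\mathcal H^2+\sigma\mathcal H^1(\partial A_d)\to\mathcal J(f)+\sigma|D\theta_1|(\Sigma).$$
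For fixed $d$, apply Lemma 3 to $(E_d,A_d)$. The bending term converges as $\varepsilon\to0$ by dominated convergence.

We have $|E_d|\to0$ if $m$ is even, and in all cases $\chi_{E_d}$ and $S_{E_d}\llcorner A_d$ are precompact in $L^1$ and in the weak\* topology respectively. We may thus arrange that they converge at each stage of the approximation. A diagonal argument now gives smooth pairs converging to a state with the prescribed $\mu^0,\mu^1$, and with energy tending to (2). ∎

### Proof of Corollary D

Let $\Sigma$ be a sphere of radius $R_0<(a_1-a_0)/\sigma$ with inner normal $\nu$, so that $h=2/R_0$. Take $m=2$ and $\theta_1=\chi_D$, where $D$ is a spherical cap.

In the construction above, $E_d$ is the thin layer between the two sheets, and $S_{E_d}\llcorner A_d\rightharpoonup T=-\nu\,\mathcal H^2\llcorner D$. We keep this convergence in the diagonal argument. Then $\mathbf M(\partial T)=\mathcal H^1(\partial D)$, and (2) gives
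$$\lim\mathcal E_\varepsilon=\Big[8\pi a_0+\frac{a_1-a_0}{R_0^2}\mathcal H^2(D)+\sigma\mathcal H^1(\partial D)\Big]-\frac{(a_1-a_0-\sigma R_0)^2}{(a_0+a_1)R_0^2}\,\mathcal H^2(D).$$
The bracket is the right side of the inequality in Corollary D, and the subtracted term is positive. For a small cap, the bracket is less than $8\pi a_0+\delta$. ∎

## References

[ABCD] F. Almgren, W. Browder, G. Caldini, C. De Lellis, *Optimal smooth approximation of integral cycles*, arXiv:2411.17678.

[ABL] F. Almgren, W. Browder, E. Lieb, *Co-area, liquid crystals, and minimal surfaces*, in Lecture Notes in Math. 1306, Springer, 1988.

[ABO] G. Alberti, S. Baldo, G. Orlandi, *Functions with prescribed singularities*, J. Eur. Math. Soc. 5 (2003).

[ADS] G. Anzellotti, S. Delladio, G. Scianna, *BV functions over rectifiable currents*, Ann. Mat. Pura Appl. 170 (1996).

[BLS] K. Brazda, L. Lussardi, U. Stefanelli, *Existence of varifold minimizers for the multiphase Canham–Helfrich functional*, Calc. Var. Partial Differential Equations 59 (2020).

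[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[GB] K. Große-Brauckmann, *New surfaces of constant mean curvature*, Math. Z. 214 (1993).

[He] M. Helmers, *Convergence of an approximation for rotationally symmetric two-phase lipid bilayer membranes*, Q. J. Math. 66 (2015).

[HKL] R. Hardt, D. Kinderlehrer, F.-H. Lin, *Stable defects of minimizers of constrained variational principles*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).

[K] N. Kapouleas, *Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I*, J. Differential Geom. 106 (2017).

[KM] R. Kusner, P. McGrath, *On the Canham problem: bending energy minimizers for any genus and isoperimetric ratio*, arXiv:2104.10045.

[LMO] B. Lledos, R. Marziani, H. Olbermann, *Interacting phase fields yielding phase separation on surfaces*, SIAM J. Math. Anal.; arXiv:2406.15300.

[Me] U. Menne, *Second order rectifiability of integral varifolds of locally bounded first variation*, J. Geom. Anal. 23 (2013); arXiv:0808.3665.

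[Mo] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Ration. Mech. Anal. 98 (1987).

[OR] H. Olbermann, M. Röger, *Phase separation on varying surfaces and convergence of diffuse interface approximations*, arXiv:2307.01865.

[S] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[Wi] D. Wiygul, *Minimal surfaces in the 3-sphere by stacking Clifford tori*, J. Differential Geom. 114 (2020).
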